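\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{geometry}

\def\Ex{{\mathbb E}}
\def\ind{\mathbbm{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of two-sided $L_p$-bounds for combinations of products of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Damek, Lata{\l}a, Nayar and Tkocz which compares the $L_p$-norm
of a vector-valued combination of products of i.i.d.\ random variables with a weighted $l_p$-norm of its
coefficients. Both bounds follow, for all $p>0$, from the almost orthogonality in $L_2$ of the moduli of the
products raised to the power $p/2$. For factors with different distributions the method needs only one moment
condition.
\end{abstract}

\section{Introduction and Main Results}

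Given independent real random variables $X_1,X_2,\ldots$ and vectors $v_0,\ldots,v_n$ from a normed space
$(F,\|\ \|)$, put
\[
R_0:=1,\qquad R_i:=X_1\cdots X_i\quad (i\geq 1),\qquad S:=\sum_{i=0}^nv_iR_i.
\]
Answering a question of Wojciechowski, Lata{\l}a \cite{La} proved that for i.i.d.\ nonnegative nondegenerate
factors with mean one, $\Ex\|S\|$ is comparable to $\sum_i\|v_i\|$. Damek, Lata{\l}a, Nayar and Tkocz
\cite[Theorem 1]{DLNT} extended this to all moments. The purpose of this note is to give a simple proof of
their result.

\begin{thm}
\label{thm_main}
Fix $p>0$. Suppose that the $X_i$ are independent copies of a random variable $X$ with $\Ex|X|^p<\infty$
whose modulus is not a.s.\ constant. Then
\begin{equation}
\label{main}
c\sum_{i=0}^n\|v_i\|^p\,\Ex|R_i|^p\leq \Ex\|S\|^p\leq C\sum_{i=0}^n\|v_i\|^p\,\Ex|R_i|^p
\end{equation}
for all $n$, $F$ and $v_0,\ldots,v_n\in F$, where $c,C\in(0,\infty)$ are determined by $p$ and the law of $X$.
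\end{thm}

\noindent
{\bf Remark.} Scale $X$ so that $\Ex|X|^p=1$ and let
\begin{equation}
\label{param}
\lambda:=\Ex|X|^{p/2},\qquad \delta:=\min\left\{\Ex(1-|X|)_+^{p/2},\ \Ex(|X|-1)_+^{p/2}\right\}.
\end{equation}
The variance of $|X|^{p/2}$ is positive, so $\lambda<1$. Each of the events $\{|X|<1\}$, $\{|X|>1\}$ has
positive probability, so $0<\delta\leq 1$. We obtain \eqref{main} with $c=\frac12(1-\lambda)\delta^4$ and
\begin{equation}
\label{defC}
C=\left(\frac{1+\lambda^{1/r}}{1-\lambda^{1/r}}\right)^{r},\qquad r:=\max\{p-1,1\}.
\end{equation}

\medskip

A small change in the argument covers factors with different laws. The only condition needed is
\begin{equation}
\label{ass}
\exists_{\lambda<1}\ \forall_i\quad 0<\Ex|X_i|^p<\infty\quad\mbox{and}\quad
\Ex|X_i|^{p/2}\leq\lambda(\Ex|X_i|^p)^{1/2}.
\end{equation}
(Positivity is no restriction: if $X_i=0$ a.s., then all terms of index at least $i$ disappear from
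\eqref{main}.)

\begin{thm}
\label{thm_noniid}
Fix $p>0$. For every independent sequence $(X_i)$ satisfying \eqref{ass}, estimate \eqref{main} holds with
$C$ given by \eqref{defC} and
\[
c=\frac{1-\lambda}{5}\left(\frac{1-\lambda}{4s}\right)^{4s},\qquad s:=\max\{p/2,1\}.
\]
\end{thm}

\noindent
{\bf Remark.} This contains Theorems 2 and 3 of \cite{DLNT} and removes their hypotheses on truncated moments.
Indeed, for $p\leq1$ the inequality in \eqref{ass} is among the assumptions made there. For $p>1$ the
assumptions for each of the two bounds include an inequality
$(\Ex|X_i|^q)^{1/q}\leq\kappa(\Ex|X_i|^p)^{1/p}$ with $0<q<p$ and $\kappa<1$ not depending on $i$.
By H\"older's inequality this gives \eqref{ass}, with $\lambda=\kappa^{p/2}$ if $q\geq p/2$ and
$\lambda=\kappa^{pq/(2p-2q)}$ if $q<p/2$.

\medskip

In \cite{La,DLNT} the lower bound comes from an induction on $n$ for a stronger inequality with correction
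terms. The induction step splits into cases according to the size of $v_0$ and conditions on a long product
being small. The ranges $p\leq1$ and $p>1$ are treated separately in \cite{DLNT}, and the upper bound takes
another induction, on $\lceil p\rceil$. Bonami, Lata{\l}a, Nayar and Tkocz \cite{BLNT} later obtained an
analogue for Riesz products, using \cite{La} for $p=1$ and again an induction for $p>1$. We refer to
\cite{DLNT} for consequences of Theorem \ref{thm_main} and for a variant concerning perpetuities, which is
not considered here.

Our proof uses neither induction nor truncation. After normalization, the functions $|R_i|^{p/2}$ are unit
vectors in $L_2$ with geometrically decaying inner products. The inner product of $\|S\|^{p/2}$ with
$|R_{k-1}|^{p/2}$ is at least a constant times $\|v_k\|^{p/2}$. The lower bound is then Bessel's inequality
for the function $\|S\|^{p/2}$.

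Several ingredients are borrowed. The parameter $\lambda$, and the device of isolating $v_k$ by integrating
over $X_k$ and $X_{k+1}$, are from \cite{La} (see also \cite[Lemma 7]{DLNT}). Lemma \ref{lem:two} is a variant
of \cite[Lemma 11]{DLNT}. Viewing square roots of product densities as vectors in $L_2$ goes back to Kakutani
\cite{K}. The proof of Lemma \ref{lem:gram} is the Schur test, and the resulting form of Bessel's inequality
is familiar from the large sieve, cf.\ \cite{B}. What seems to be new is its application to $\|S\|^{p/2}$,
which allows one to add up the estimates for single coefficients. No result from these papers is used
without proof.

Sections \ref{sec:lower} and \ref{sec:upper} contain the whole proof of Theorem \ref{thm_main}, together with
the upper bound in Theorem \ref{thm_noniid}. The remaining lower bound is shown in Section \ref{sec:noniid}.

\section{Lower bound}
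\label{sec:lower}

Let $m_i:=(\Ex|X_i|^p)^{1/p}$. Replacing $X_i$ by $X_i/m_i$ and $v_i$ by $m_1\cdots m_iv_i$ changes none of
the terms in \eqref{main}. So in the proofs of both theorems we suppose that
\begin{equation}
\label{norm}
X_1,X_2,\ldots\mbox{ are independent},\qquad \Ex|X_i|^p=1,\qquad \Ex|X_i|^{p/2}\leq\lambda<1.
\end{equation}
We write
\[
f_i:=|R_i|^{p/2}\quad\mbox{and}\quad a_i:=\|v_i\|^{p/2}.
\]
Then $\Ex f_i^2=1$, and the task is to compare $\Ex\|S\|^p$ with $\sum_{i=0}^na_i^2$.

\begin{lem}
\label{lem:gram}
Under \eqref{norm} we have $\Ex f_if_j\leq\lambda^{|i-j|}$ for all $i,j\geq0$, and for any finite real
sequence $(b_i)$,
\[
\Ex\Big(\sum_ib_if_i\Big)^2\leq\frac{1+\lambda}{1-\lambda}\sum_ib_i^2.
\]
\end{lem}

\begin{proof}
If $i\leq j$, then $f_if_j=|R_i|^p\prod_{l=i+1}^j|X_l|^{p/2}$, and independence gives the first claim. Hence
\[
\sum_{i,j}b_ib_j\Ex f_if_j\leq\sum_{i,j}\frac{b_i^2+b_j^2}{2}\lambda^{|i-j|}
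\leq\sum_ib_i^2\sum_{l\in{\mathbb Z}}\lambda^{|l|}=\frac{1+\lambda}{1-\lambda}\sum_ib_i^2.\qedhere
\]
\end{proof}

In the rest of this section the $X_i$ are copies of $X$, and $\delta$ is as in \eqref{param}.

\begin{lem}
\label{lem:two}
For all $u,v\in F$ we have $\Ex\|u+Xv\|^{p/2}\geq\delta\max\{\|u\|,\|v\|\}^{p/2}$.
\end{lem}

\begin{proof}
By the triangle inequality,
\begin{equation}
\label{point}
\|u+Xv\|\geq
\begin{cases}
(1-|X|)_+\|u\| & \mbox{if }\|u\|\geq\|v\|,\\
(|X|-1)_+\|v\| & \mbox{if }\|u\|\leq\|v\|.
\end{cases}
\end{equation}
Raise this to the power $p/2$ and take expectations.
\end{proof}

\begin{lem}
\label{lem:coef}
We have $\Ex\|S\|^{p/2}\geq\delta a_0$ and $\Ex f_{k-1}\|S\|^{p/2}\geq\delta^2a_k$ for $1\leq k\leq n$.
\end{lem}

\begin{proof}
Put $Y_k:=\sum_{i<k}v_iR_i$ and $Z_k:=\sum_{i=k+1}^nv_i\prod_{l=k+2}^iX_l$ (in particular $Z_n=0$).
Since $S=v_0+X_1Z_0$ and $Z_0$ does not involve $X_1$, the first bound is Lemma \ref{lem:two} applied
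conditionally on $Z_0$. For $k\geq1$,
\[
S=Y_k+X_kR_{k-1}(v_k+X_{k+1}Z_k),
\]
and none of $Y_k$, $R_{k-1}$, $Z_k$ involves $X_k$ or $X_{k+1}$. We apply Lemma \ref{lem:two} to the integral
over $X_k$ and then to the integral over $X_{k+1}$, each time with the other variables fixed. This gives
\[
\Ex f_{k-1}\|S\|^{p/2}\geq\delta\,\Ex f_{k-1}^2\|v_k+X_{k+1}Z_k\|^{p/2}
\geq\delta^2a_k\,\Ex f_{k-1}^2=\delta^2a_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm_main}]
By Lemma \ref{lem:coef}, the Cauchy--Schwarz inequality and Lemma \ref{lem:gram},
\[
\delta^2\sum_{k=1}^na_k^2\leq\Ex\left(\|S\|^{p/2}\sum_{k=1}^na_kf_{k-1}\right)
\leq\left(\Ex\|S\|^p\right)^{1/2}\left(\frac{1+\lambda}{1-\lambda}\sum_{k=1}^na_k^2\right)^{1/2}.
\]
Thus $\delta^4\sum_{k=1}^na_k^2\leq\frac{1+\lambda}{1-\lambda}\Ex\|S\|^p$. Since $\delta\leq1$,
Lemma \ref{lem:coef} also gives $\delta^4a_0^2\leq(\Ex\|S\|^{p/2})^2\leq\Ex\|S\|^p$. The sum of these two
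inequalities is
\[
\delta^4\sum_{k=0}^n\|v_k\|^p\leq\frac{2}{1-\lambda}\Ex\|S\|^p.\qedhere
\]
\end{proof}

\section{Upper bound}
\label{sec:upper}

Here only \eqref{norm} is assumed.

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm_main} and \ref{thm_noniid}]
If $p\leq2$, then $t\mapsto t^{p/2}$ is subadditive, so $\|S\|^{p/2}\leq\sum_ia_if_i$, and
Lemma \ref{lem:gram} gives the claim.

If $p>2$, let $r=p-1$. H\"older's inequality applied to
$\|S\|\leq\sum_i(\|v_i\||R_i|^{1/2})\cdot|R_i|^{1/2}$ shows that
\[
\|S\|^p\leq\left(\sum_{i=0}^n\|v_i\|^pf_i\right)\left(\sum_{j=0}^nf_j^{1/r}\right)^r
=\sum_{i=0}^n\|v_i\|^p\left(\sum_{j=0}^n(f_if_j)^{1/r}\right)^r.
\]
For each $i$, the triangle inequality in $L_r$ and the bound $\Ex f_if_j\leq\lambda^{|i-j|}$ yield
\[
\Ex\left(\sum_{j=0}^n(f_if_j)^{1/r}\right)^r\leq\left(\sum_{j=0}^n(\Ex f_if_j)^{1/r}\right)^r
\leq\left(\frac{1+\lambda^{1/r}}{1-\lambda^{1/r}}\right)^r.\qedhere
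\]
\end{proof}

The proof of Theorem \ref{thm_main} is now complete.

\section{Lower bound for non-identically distributed factors}
\label{sec:noniid}

Condition \eqref{norm} does not keep the numbers $\Ex(|X_i|-1)_+^{p/2}$ away from zero, because much of
$\Ex|X_i|^p$ may come from an event of tiny probability. To see such events we insert a weight into
Lemma \ref{lem:two}. Recall that $s=\max\{p/2,1\}$ and set
\[
h_i:=\frac{1+|X_i|^{p/2}}{2},\qquad \gamma:=\left(\frac{1-\lambda}{4s}\right)^s.
\]
Observe that $\Ex h_i^2\leq1$ and $\gamma\leq1$.

\begin{lem}
\label{lem:twow}
Under \eqref{norm}, for all $i\geq 1$ and $u,v\in F$ we have
\[
\Ex h_i\|u+X_iv\|^{p/2}\geq\gamma\max\{\|u\|,\|v\|\}^{p/2}.
\]
\end{lem}

\begin{proof}
We omit the index $i$ and write $\xi:=|X|^{p/2}$ and $D:=\big||X|-1\big|^{p/2}$. By \eqref{point} it suffices
to show that $\Ex hD\ind_G\geq\gamma$, where $G$ is either of the events $\{|X|<1\}$, $\{|X|>1\}$.
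As $\xi^2-1$ has mean zero, for both choices of $G$,
\[
\Ex|\xi^2-1|\ind_G=\frac12\Ex|\xi^2-1|\geq\frac12\Ex(\xi-1)^2=1-\Ex\xi\geq1-\lambda.
\]
Next, $|\xi-1|\leq sD^{1/s}(1+\xi)^{1-1/s}$. For $p\leq2$ this is the subadditivity of $t^{p/2}$, and for $p>2$
it follows from the mean value theorem for $t^s$. Multiplying by $1+\xi=2h$ we find that
$|\xi^2-1|\leq4s(hD)^{1/s}(h^2)^{1-1/s}$. Therefore, by H\"older's inequality,
\[
1-\lambda\leq4s(\Ex hD\ind_G)^{1/s}(\Ex h^2)^{1-1/s}\leq4s(\Ex hD\ind_G)^{1/s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm_noniid}]
We now test $\|S\|^{p/2}$ against
\[
g_0:=h_1,\qquad g_k:=f_{k-1}h_kh_{k+1}\quad(1\leq k\leq n).
\]
Decompose $S$ as in the proof of Lemma \ref{lem:coef} and use Lemma \ref{lem:twow} in place of
Lemma \ref{lem:two}. We get $\Ex g_0\|S\|^{p/2}\geq\gamma a_0\geq\gamma^2a_0$ and, for $k\geq1$,
\[
\Ex g_k\|S\|^{p/2}\geq\gamma\,\Ex f_{k-1}^2h_{k+1}\|v_k+X_{k+1}Z_k\|^{p/2}\geq\gamma^2a_k.
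\]

Each $g_k$ is a product over $l$ of functions of $X_l$, namely $|X_l|^{p/2}$, $h_l$ or $1$, all of $L_2$-norm
at most one. By independence and the Cauchy--Schwarz inequality, $\Ex g_jg_k$ is thus a product over $l$ of
numbers from $[0,1]$. When $j+1<l<k$, the $l$-th of these numbers is $\Ex|X_l|^{p/2}\leq\lambda$.
Consequently $\Ex g_jg_k\leq\lambda^{(|j-k|-2)_+}$, and as in Lemma \ref{lem:gram},
\[
\Ex\left(\sum_{k=0}^na_kg_k\right)^2\leq\sum_{k=0}^na_k^2\sum_{l\in{\mathbb Z}}\lambda^{(|l|-2)_+}
\leq\frac{5}{1-\lambda}\sum_{k=0}^na_k^2.
\]
Hence
\[
\gamma^2\sum_{k=0}^na_k^2\leq\Ex\left(\|S\|^{p/2}\sum_{k=0}^na_kg_k\right)
\leq\left(\Ex\|S\|^p\right)^{1/2}\left(\frac{5}{1-\lambda}\sum_{k=0}^na_k^2\right)^{1/2},
\]
which is the lower bound in \eqref{main} with $c=\frac15(1-\lambda)\gamma^4$.
\end{proof}

\end{document}
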